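\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\caliper}{\textsc{Caliper}}
\newcommand{\grinder}{\textsc{Grinder}}

\title{Learning Linear Classifiers against Agents with Unknown Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online linear classification under the binary loss when agents game the classifier at a cost that the learner does not know. Let $1/V$ be the fraction of classifiers that are optimal. If the agents share a known norm and an unknown manipulation radius, we obtain the optimal Stackelberg regret $O(\sqrt{T\log V})$. If they share an \emph{arbitrary unknown} cost of displacement, the minimax regret is $\sqrt T\log^{3/4}V$ up to powers of $\log T$, for $\log V\le T^{2/5}$. If the norm is known and each agent has his own radius, it is $T^{2/3}\log^{1/3}V$ up to powers of $\log T$, for $V\ge T^2$. If each agent has his own norm, it is linear already for $V=O(T^3)$. Our algorithms use no oracle. We also show that the bound stated by Chen, Liu and Podimata for all bounded agents fails in that generality.
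\end{abstract}

\section{Introduction}

A spam filter sees an email only after its sender has rewritten it to get through. The designer of the filter knows neither the original email nor how hard it was to rewrite. She therefore cannot tell how another filter would have fared. Yet this is what she is judged on: \emph{Stackelberg regret} compares her loss with that of the best fixed classifier, evaluated on the responses which that classifier would have provoked.

Chen, Liu and Podimata \cite{CLP} studied this problem for linear classifiers and agents who maximize an unknown utility within distance $\delta$ of their true features ($\delta$-BMR agents). Their main result, Theorem 4.1, states that the algorithm \grinder{} has regret
\begin{equation}\label{eq:clp}
O\Big(\sqrt{T\,\log V\,\log(TV)}\Big),
\end{equation}
where $1/V$ is the relative volume of the smallest polytope in a partition of the action space that the algorithm builds. \grinder{} needs an oracle that reports on the agent's responses to classifiers that were not played. The ideal strengthening would give $O(\sqrt{T\log V})$, with no oracle and no knowledge of the utility. We show when this is possible, and find the right rate when it is not.

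{\bf Our Contributions.} We consider agents who gain a value from being accepted and pay a cost for moving. Such an agent is described by his set of affordable moves. Table~\ref{tab} shows how the regret depends on whether the shape of this set is known, and on whether the agents share it.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
& common set & personal sets\\
\midrule
known shape, unknown size & $\Theta(\sqrt{T\Lambda})$ & $\widetilde\Theta(T^{2/3}\Lambda^{1/3})$\\
unknown shape & $\widetilde\Theta(\sqrt T\,\Lambda^{3/4})$ & $\Theta(T)$\\
\bottomrule
\end{tabular}
\caption{Minimax regret against the best $1/V$ fraction of classifiers, where $\Lambda=\ln V$. The tilde hides powers of $\log T$ only. All four entries hold for $30\ln T\le\Lambda\le T^{2/5}$; the theorems give the individual ranges.}\label{tab}
\end{table}

\begin{itemize}
\item We show that some restriction on the agents is needed. Bound \eqref{eq:clp} is false as stated, and personal norms force linear regret (Sec.~\ref{sec:neg}).
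\item Our main result is an oracle-free algorithm, \caliper{}, with regret $\widetilde O(\sqrt T\Lambda^{3/4})$ for an arbitrary unknown common cost. Its leading term is never larger than \eqref{eq:clp}. For a known shape, which covers the Euclidean utility of \cite[Eq.~(1)]{CLP}, it removes the factor $\log(TV)$ entirely (Sec.~\ref{sec:alg}).
\item We give an algorithm for adversarially chosen personal radii (Sec.~\ref{sec:personal}).
\item We prove matching lower bounds. In particular, the exponent $3/4$ is the true price of not knowing the cost (Sec.~\ref{sec:lb}).
\end{itemize}

{\bf Our Techniques.}
\begin{itemize}
\item To apply a given halfspace to the \emph{true} features, one must shift it by the agents' unknown reach. Observations only ever certify upper bounds on that reach. A randomized search nevertheless finds it with logarithmically many errors, on adversarial data and without using labels.
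\item With an unknown shape, each direction needs its own search. We charge a classifier a penalty whenever its probability doubles its previous record. This creates negative regret that pays for all the searches.
\item We sample from a slowly changing pool of classifiers, and discard just enough feedback to make the weights independent of the pool.
\item For the lower bound, a compression argument shows that every new direction costs about $\Lambda/\log T$ mistakes.
\end{itemize}

{\bf Related Work.} The strategic classification model is due to Hardt et al.\ \cite{HMPW}, and Dong et al.\ \cite{DRSWW} studied it online with convex losses. For the binary loss, the strongest agnostic bound we know of is $O(\sqrt{T\log|\mathcal H|})$ for a finite class $\mathcal H$. It is due to Hutton, Melrod and Shao \cite{HMS}, who improved the $T^{3/4}$ rate of \cite{ABY}. Both results require the feasible manipulations to be \emph{known}. The top left entry of Table~\ref{tab} attains the rate of \cite{HMS} without knowing the radius. Unlike \cite{HMS}, we assume an oblivious adversary.

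An unknown common radius was previously handled for separable data \cite{ABBN} and for uniformly distributed data with little noise \cite{BB}. Shao, Blum and Montasser \cite{SBM} treat personal radii and personal sets in the realizable case. The papers \cite{CMMS,AYZ} treat an unknown manipulation graph from a known class, with bounds that depend on that class.

Several of our ingredients come from earlier work: shifting the threshold \cite{ABBN}, exploring with a constant classifier \cite{ABY}, learning only from rejected agents \cite{BB}, and ordering classifiers by their distance from the agent \cite{SBM}. Reusing randomness to avoid switching goes back at least to \cite{KV}. Our record-based penalty is reminiscent of the learning-rate schedule of \cite{ALNS}.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Interaction Protocol.} An action $\alpha=(w,b)\in\cA=[-1,1]^{d+1}$ \emph{accepts} a point $z\in\mathbb R^d$ (labels it $+1$) if $\ip wz+b\ge0$, and \emph{rejects} it otherwise. By rescaling, any $(w,b)\in\mathbb R^{d+1}$ can be played. Before play, nature fixes $T\ge2$ agents with features $x_t\in[0,1]^d$ and labels $y_t\in\{\pm1\}$. In round $t$ the learner commits to $\alpha_t$ and the agent reports a point $r_t(\alpha_t)$. The learner sees only this report and $y_t$. Her loss $\ell_t(\alpha_t)$ is $1$ if $\alpha_t$ gives the report a label other than $y_t$, and $0$ otherwise.

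\paragraph{Agents' Behavior.} Agent $t$ has a compact set $\cK_t\ni0$ of affordable moves, contained in the Euclidean ball of radius $\delta$. If some point of $x_t+\cK_t$ is accepted, he reports such a point; our upper bounds allow any choice. Otherwise he reports $x_t$. This covers the $\delta$-BMR agents with utility
\[
\mathrm{value}_t\cdot\one\{z\text{ is accepted}\}-\mathrm{cost}_t(z-x_t),
\]
where the cost is nonnegative, lower semicontinuous and zero exactly at $0$, and ties favor acceptance. Write $h_{\cK}(w)=\max_{v\in\cK}\ip wv$. Then
\begin{equation}\label{eq:rej}
\text{agent $t$ is rejected by }(w,b)\iff\ip w{x_t}+b+h_{\cK_t}(w)<0,
\end{equation}
and a rejection reveals $x_t$. The action $(0,-1)$, which rejects everyone, is called a \emph{probe}.

The \emph{shape is known} if $\cK_t=s_t\cB$, where $s_t\in[0,1]$ is unknown and $\cB$ is a known norm ball inside the Euclidean ball of radius $\delta$. If the shape is unknown, $\cB$ denotes that Euclidean ball. The set is \emph{common} if $\cK_t=\cK$ for all $t$, and \emph{personal} if it may vary.

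\paragraph{Regret.} Let $\lambda$ be Lebesgue measure. The learner is given $T$ and a number $V\ge3+\delta\sqrt d$. We put $\Lambda=\ln V$ and assume $\Lambda\le T$. Define
\[
L_V=\min\Big\{L:\ \lambda\Big\{\alpha\in\cA:\sum_t\ell_t(\alpha)\le L\Big\}\ge\frac{\lambda(\cA)}V\Big\},
\qquad \cR_V(T)=\E\sum_t\ell_t(\alpha_t)-L_V .
\]
Whenever the optimal actions fill at least a $1/V$ fraction of $\cA$, the quantity $\cR_V(T)$ is exactly the expected Stackelberg regret.

\paragraph{Comparison with the Model of \cite{CLP}.} The analysis of \grinder{} treats the loss as constant on each of its polytopes. When that is so, the optimal actions contain a polytope, and the $V$ of \eqref{eq:clp}, or any larger number, makes $\cR_V$ the Stackelberg regret. Our parameter can be much smaller, and it does not depend on any algorithm. As in the best-response formula of \cite{CLP}, moves are not truncated at the boundary of $[0,1]^d$.

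\section{Bounded Manipulation Is Not Enough}\label{sec:neg}

The loss need not be constant on \grinder's polytopes, and this affects the theorem itself.

\begin{proposition}
There are sequences of truthful agents on which \eqref{eq:clp} is $O(\sqrt{T\log T})$, while \grinder{}, with its oracle, has Stackelberg regret at least $T/4$.
\end{proposition}
\begin{proof}
\grinder{} cuts $\cA$ along the hyperplanes $\ip w{r_t}+b=\pm4\sqrt d\,\delta$, and plays uniformly inside a randomly chosen polytope. Take $d=1$ and $\delta=1/10$, and draw each $(x_t,y_t)$ independently and uniformly from $\{(0,-1),(\delta,+1)\}$. Only four cuts can occur, so $V=O(1)$ in \eqref{eq:clp}. The actions that are correct on both agents are those with $-\delta w\le b<0$. They lie in the strip $|b|\le\delta$ and fill less than half of it. This strip is never cut. Hence in every round \grinder{} errs with probability at least $1/4$, while the best action never errs.
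\end{proof}

Changing the algorithm and using our definition of $V$ does not rescue the general statement. The next result is a counterpart, for halfspaces, of the lower bound for non-ball manipulations in \cite{SBM}.

\begin{theorem}\label{thm:linear}
Let $d=2$ and $\delta=1/2$. For every learner there are agents, each with a norm as his cost, such that an $\Omega(T^{-3})$ fraction of $\cA$ has zero loss and the learner's expected loss is at least $T/4$.
\end{theorem}
\begin{proof}
Let $x_t=x=(1/2,1/2)$, let the labels be fair coins, let $e$ be a uniformly random unit vector, and put $\beta=1/(4T)$. For negative agents, $\cK_t$ is the disc of radius $1/4$. For positive agents, it is the convex hull of that disc and $\pm e/(4\cos\beta)$. The value is $1$ and the cost is the norm with unit ball $\cK_t$.

If $w=0$, or $w$ makes an angle greater than $\beta$ with both $e$ and $-e$, the two types respond identically. Consider the run in which everyone has the disc. It is independent of $e$ and has expected loss $T/2$. The true run differs from it with probability at most $T\cdot2\beta/\pi\le1/4$, so its expected loss is at least $T/4$.

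An action has zero loss if $\|w\|/4<-\ip wx-b\le\ip we/(4\cos\beta)$. For $\|w\|\in[1/4,1/2]$ and $w$ within angle $\beta/2$ of $e$, this allows an interval of $b\in[-1,1]$ of length $\Omega(\beta^2)$. The total volume is $\Omega(\beta^3)$.
\end{proof}

\section{The \caliper{} Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
Suppose the agents have a common set $\cK$, unknown to the learner. Then \caliper{} satisfies:
\begin{itemize}
\item[(a)] if the shape is known, $\cR_V(T)=O(\sqrt{T\log V})$;
\item[(b)] for arbitrary $\cK$,
\[
\cR_V(T)=O\Big(\sqrt{T\log V}\,\big(\log T\,\log(TV)\big)^{1/4}+\log V\,\log T\,\log(TV)\Big).
\]
\end{itemize}
The implied constants are absolute.
\end{theorem}

\paragraph{Experts.} Draw $J=\lceil V^2T\rceil$ independent uniform points $(w_i,b_i)$ from $\cA'=[-1,1]^d\times[-1,1+\delta\sqrt d]$, and give them prior weights $p_1(i)\propto i^{-2}$. These \emph{experts} classify the true features. Put
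\[
z_{t,i}=\frac{\ip{w_i}{x_t}+b_i}{h_\cB(w_i)},\qquad S_t=\{i:z_{t,i}<0\},\qquad s^{(i)}=\frac{h_\cK(w_i)}{h_\cB(w_i)}\in[0,1].
\]
Expert $i$ rejects if $i\in S_t$, so its loss is $\ell_{t,i}=\one\{y_t=-1\}+y_t\one\{i\in S_t\}$. By \eqref{eq:rej}, the action
\[
\alpha(i,\theta)=\big(w_i,\ b_i-\theta\, h_\cB(w_i)\big)
\]
rejects agent $t$ exactly when $z_{t,i}+s^{(i)}<\theta$. To follow expert $i$ we would like to use $\theta=s^{(i)}$.

\paragraph{Finding the Shift from Rejections Alone.} A \emph{calibrator} faces an unknown $s\in[0,1]$. On each call there is a hidden score $z$, and the calibrator outputs $\theta$. If $z+s<\theta$, the call is a rejection and $z$ is revealed. The call is an \emph{error} if $\one\{z+s<\theta\}\ne\one\{z<0\}$.

Our calibrator keeps an upper bound $U$ on $s$ and a step size $g$, both initially $1$. A fair coin makes the call a \emph{control}, with $\theta=U$, or a \emph{test}, with $\theta=U-g\zeta$ for a fresh exponential variable $\zeta$ of mean $1$. The state changes only after a rejection, in two steps.
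\begin{itemize}
\item \emph{Shrink} (controls only): set $g\leftarrow ge^{-a/300}$, where $a=\min\{1,e^{z/g}\}$.
\item \emph{Move}: with $j=(U-\theta+z)_+$, set $U\leftarrow U-j$ and $g\leftarrow g+j/2$.
\end{itemize}
Put $\rho=1/(2JT^2)$ and $C=1800\ln(16T/\rho)+1=O(\log(TV))$. Lemma~\ref{lem:cal} shows that the calibrator makes at most $C$ errors in expectation if every score has $|z|\ge\rho$.

\paragraph{Algorithm Overview.} In case (a) all the $s^{(i)}$ are equal, so the experts share one calibrator. We set $\hat p_t=p_t$, $\tau=0$ and $\eta=\gamma=\sqrt{\Lambda/T}$.

In case (b) each expert has its own calibrator. We set
\[
G=256\,C\ln T,\quad \eta=\min\Big\{\frac1G,\ \frac{\sqrt{\Lambda/T}}{G^{1/4}}\Big\},\quad \gamma=\eta\sqrt G,\quad \tau=\eta G,\quad n=\frac1{16\eta C}.
\]
Before play we draw independent unit-rate Poisson counting processes $\Pi_1,\dots,\Pi_J$. The \emph{pool} of round $t$ contains $\Pi_i(np_t(i))$ copies of expert $i$, and $\hat p_t$ is the law of a uniform member of the pool. If the pool is empty, $\hat p_t=p_t$.

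\medskip\hrule\smallskip
\textbf{Algorithm 1: \caliper.} Start with records $m_0=p_1$. In round $t$:
\begin{enumerate}
\item With probability $\gamma$, probe. Otherwise draw $i_t\sim\hat p_t$, get $\theta$ from its calibrator, play $\alpha(i_t,\theta)$, and update that calibrator.
\item Write $\nu_t=p_t(S_t)$, $\hat\nu_t=\hat p_t(S_t)$ and $o_t=\gamma+\frac{1-\gamma}8\nu_t\one\{\nu_t\ge\tau\}$. After a probe, set $O_t=1$. After a control with $i_t\in S_t$ and $\nu_t\ge\tau$, set $O_t=1$ with probability $\min\{1,\nu_t/(4\hat\nu_t)\}$. In all other cases set $O_t=0$.
\item Set $\hat\ell_{t,i}=y_tO_t\one\{i\in S_t\}/o_t$.
\item Set $\chi_{t,i}=\one\{p_t(i)>2m_{t-1}(i)\}$. Let $m_t(i)=p_t(i)$ if $\chi_{t,i}=1$, and $m_t(i)=m_{t-1}(i)$ otherwise.
\item Set $p_{t+1}(i)\propto p_t(i)\exp(-\eta\hat\ell_{t,i}-\chi_{t,i}/4)$.
\end{enumerate}
\hrule\medskip

No oracle is needed in Steps 2 and 3. A probe always rejects the agent, and so does a control with $i_t\in S_t$. In those rounds $x_t$, and hence $S_t$, is observed. After an acceptance, $O_t=0$.

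\begin{proof}[Proof Sketch of Theorem~\ref{thm:main}]
With high probability the pool represents every $S_t$ of mass at least $\tau$. Step 2 then yields $O_t=1$ with probability exactly $o_t$, whatever the pool is. So the estimates are unbiased, their second moment under $p_t$ is at most $8+\tau/\gamma$, and the weights are independent of the pool. In case (b) we start about $nZ$ calibrators, where $Z=\sum_i\max_tp_t(i)$. They cost $nCZ$ errors. The penalties $\chi$ contribute $-Z/(16\eta)$ to the regret, which cancels this cost. The full proof is in Appendix~\ref{app:alg}.
\end{proof}

\subsection{Personal Radii}\label{sec:personal}

When the radius changes in every round there is nothing to calibrate. A rejection still reveals the \emph{order} in which the classifiers come within the agent's reach. We use it to estimate the loss of a classifier from those of its neighbors in this order.

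\begin{theorem}\label{thm:personal}
If the shape is known and $s_1,\dots,s_T\in[0,1]$ are arbitrary, there is an oracle-free learner with $\cR_V(T)=O(T^{2/3}\log^{1/3}V)$.
\end{theorem}

The algorithm and its analysis are in Appendix~\ref{app:personal}.

\section{Lower Bounds}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $\delta=1/2$ and let $T$ be larger than an absolute constant. In each case below, every learner has the stated regret on some sequence of agents.
\begin{itemize}
\item[(a)] Known shape, common set, $d=1$, $\ln16\le\Lambda\le T$: \ $\cR_V(T)=\Omega(\sqrt{T\Lambda})$.
\item[(b)] Known shape, personal sets, $d=1$, $2\ln T\le\Lambda\le T$: \ $\cR_V(T)=\Omega\big(T^{2/3}(\Lambda/\ln T)^{1/3}\big)$.
\item[(c)] Unknown shape, common set, $d=3$, $30\ln T\le\Lambda\le T^{2/5}$: \ $\cR_V(T)=\Omega\big(\sqrt T\,(\Lambda/\ln T)^{3/4}\big)$.
\end{itemize}
\end{theorem}

For $\Lambda\le T^{2/5}$ we have $\Lambda^2\le\sqrt T\Lambda^{3/4}$, so (c) matches Theorem~\ref{thm:main}(b) up to powers of $\log T$. We do not determine the rate for larger $\Lambda$. The cost used in (c) is not a norm; for a common unknown norm our results place the exponent of $\Lambda$ between $1/2$ and $3/4$.

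\begin{proof}[Proof Sketch]
Part (a) is the classical non-strategic bound. Part (b) nests instances like those for posted pricing \cite{KL}, in phases as in \cite{BPS,CLP}. Part (c) has $P\approx\Lambda/\ln T$ phases. In each phase, one of $N$ directions is slightly better than the rest. The agents that reveal this stay hidden unless the learner tries that direction or plays a poor classifier. Each new direction costs about $P$ mistakes, because the agents' reach in it carries $P\ln T$ nats of fresh entropy. Balancing these options gives regret $NP$ per phase, with $N\approx\sqrt TP^{-5/4}$. The full proofs are in Appendix~\ref{app:lb}.
\end{proof}

\appendix
\section{Appendix for Section~\ref{sec:alg}}\label{app:alg}

\subsection{The Calibrator}

\begin{lemma}\label{lem:cal}
Suppose a calibrator is called at most $T$ times. Each score satisfies $|z|\ge\rho$ and may depend on the past, but not on the randomness of the current call. Then $U\ge s$ throughout, and the expected number of errors is at most $C$.
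\end{lemma}
\begin{proof}
A rejection implies $s<\theta-z$, and the move replaces $U$ by $\min\{U,\theta-z\}$. Hence $\Delta=U-s$ stays nonnegative and $j\le\Delta$. A control rejects iff $z<\Delta$, and then $j=z_+$. A test rejects iff $z+g\zeta<\Delta$, and then $j=(z+g\zeta)_+$.

A call with $z\ge\Delta$ is correct and leaves the state unchanged. Consider a call with $z<\Delta$. It errs with probability at most $a=\min\{1,e^{z/g}\}$. This is trivial for $z\ge0$, and for $z<0$ an error requires a test with $\zeta\ge-z/g$. We claim that in such a call the potential
\[
\Phi=2\ln(\Delta+g)-\ln g
\]
falls by at least $a/1800$ in expectation. Below, $\Delta$ and $g$ are the values at the start of the call.

A move does not increase $\Delta+g$, so it lowers $\Phi$ by at least $\ln(1+j/(2g))\ge0$. For a shrink we use $\partial\Phi/\partial\ln g=(g-\Delta)/(g+\Delta)\in[-1,1]$.

\emph{Case $\Delta\le g/4$.} The derivative is at least $1/3$ throughout the shrink. A control therefore lowers $\Phi$ by at least $a/900$, and the claim follows.

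\emph{Case $\Delta>g/4$.} The shrink raises $\Phi$ by at most $a/600$ in expectation. If $z\ge g/16$, a control gives $j\ge g/16$. If $z<g/16$, a test has $z+g\zeta\in[g/16,g/4]$ with probability $e^{z/g}(e^{-1/16}-e^{-1/4})\ge0.16a$, and then it rejects with $j\ge g/16$. So with probability at least $0.08a$ the move lowers $\Phi$ by at least $\ln(33/32)\ge1/33$. The claim follows because $0.08/33-1/600>1/1800$.

The sum $\Delta+g$ never increases, and one call divides it by at most $4$. Stop at the first time that $\Delta+g\le\rho/T$. Initially $\Phi\le\ln4$. Up to and including the stopping time, $\Phi\ge\ln(\Delta+g)\ge\ln(\rho/(4T))$. Summing the claim bounds the expected number of errors until then by $1800\ln(16T/\rho)$. Afterwards, scores $z\ge\rho$ cause no errors, and scores $z\le-\rho$ have $a\le e^{-T}$. These calls add at most $Te^{-T}\le1$.
\end{proof}

\subsection{Exponential Weights with Penalties for Records}

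We use the following standard inequality. If $p_{t+1}(i)\propto p_t(i)e^{-c_{t,i}}$ and all $c_{t,i}\ge-1$, then for every $i$,
\begin{equation}\label{eq:hedge}
\sum_t\big(\ip{p_t}{c_t}-c_{t,i}\big)\le\ln\frac1{p_1(i)}+\sum_t\ip{p_t}{c_t^2}.
\end{equation}
Indeed, $\ln p_1(i)-\sum_tc_{t,i}\le\sum_t\ln\ip{p_t}{e^{-c_t}}$, and $e^{-c}\le1-c+c^2$ for $c\ge-1$.

\begin{lemma}\label{lem:tax}
Let $Z=\sum_i\max_{t\le T}p_t(i)$. If $\eta\hat\ell_{t,i}\ge-1$ always, then Steps 4 and 5 guarantee, for every $i$,
\[
\sum_t\big(\ip{p_t}{\hat\ell_t}-\hat\ell_{t,i}\big)\le\frac{2\ln(1/p_1(i))+1}\eta+2\eta\sum_t\ip{p_t}{\hat\ell_t^2}-\frac Z{16\eta}.
\]
\end{lemma}
\begin{proof}
Each penalty more than doubles the record, so $\sum_t\chi_{t,i}\le\log_2(1/p_1(i))$. Apply \eqref{eq:hedge} to $c=\eta\hat\ell+\chi/4$, for which $c^2\le2\eta^2\hat\ell^2+\chi/8$. This gives
\[
\eta\sum_t\big(\ip{p_t}{\hat\ell_t}-\hat\ell_{t,i}\big)+\frac18\sum_t\ip{p_t}{\chi_t}\le2\ln\frac1{p_1(i)}+2\eta^2\sum_t\ip{p_t}{\hat\ell_t^2}.
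\]
For every expert $k$ we have $\max_tp_t(k)\le2m_T(k)\le2p_1(k)+2\sum_t\chi_{t,k}p_t(k)$. Hence $Z\le2+2\sum_t\ip{p_t}{\chi_t}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: a good expert.} Call an expert \emph{good} if its total loss is at most $L_V$. The shear $(w,b)\mapsto(w,b+h_\cK(w))$ preserves volume and maps $\cA$ into $\cA'$. By \eqref{eq:rej}, it maps each action to an expert with the same losses. Since $\lambda(\cA')\le V\lambda(\cA)$, each expert is good with probability at least $V^{-2}$. Let $I$ be the first good index in an infinite sequence of draws. Then $\E I\le V^2$. Also $p_1(i)\ge1/(2i^2)$, so
\begin{equation}\label{eq:good}
\Pr[I>J]\le e^{-T},\qquad \E\big[\ln(1/p_1(I));\,I\le J\big]\le\ln2+4\Lambda\le5\Lambda .
\end{equation}
Given $w_i$, the event $|z_{t,i}|<\rho$ confines $b_i$ to an interval of length at most $2\rho\delta\sqrt d$, so it has probability at most $2\rho$. Thus, except with probability $2/T$, we have $I\le J$ and all $|z_{t,i}|\ge\rho$. The exception adds at most $2$ to the regret. From now on, fix experts with these two properties.

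\emph{Step 2: the weights are independent of the pool.} Call round $t$ \emph{bad} if $\nu_t\ge\tau$ and $\hat\nu_t<\nu_t/4$. In case (a) no round is bad. Suppose round $t$ is not bad, and condition on $\Pi=(\Pi_i)$ and the past. If $\nu_t<\tau$ or $\nu_t=0$, then $\Pr[O_t=1]=\gamma=o_t$. Otherwise
\[
\Pr[O_t=1]=\gamma+(1-\gamma)\cdot\hat\nu_t\cdot\frac12\cdot\frac{\nu_t}{4\hat\nu_t}=o_t .
\]
Define an \emph{ideal run} that differs only in bad rounds. There, $O_t$ is a fresh Bernoulli variable of mean $o_t$, and $S_t$ is supplied for free. In the ideal run, $O_t$ always has mean $o_t$ given $\Pi$ and the past. Moreover, $p_t$ and $o_t$ are functions of $O_1,\dots,O_{t-1}$. Hence the sequences $(O_t)$ and $(p_t)$ are independent of $\Pi$.

In case (b), it follows that given $p_t$ the pool counts are independent Poisson variables with means $np_t(i)$. Given their sum they are multinomial, so
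\begin{equation}\label{eq:marg}
\E[\hat p_t\mid p_t]=p_t .
\end{equation}
Note that $n\ge n\tau=16\ln T$. A bad round requires either at most $n\nu_t/2$ pool members in $S_t$, or at least $2n$ members in total. By Chernoff bounds, its probability is at most $e^{-n\tau/8}+e^{-n/3}\le2T^{-2}$. The real and ideal runs can be coupled to agree until the first bad round, so their expected losses differ by at most $2$. We analyze the ideal run.

\emph{Step 3: calibration errors.} By Lemma~\ref{lem:cal}, a calibrator makes at most $C$ errors in expectation, conditionally on the history before its first call. In case (a) there is one calibrator. In case (b), the number of calibrators ever called is at most $\sum_i\Pi_i(n\max_tp_t(i))$ plus the number of rounds with an empty pool. By independence, this has mean at most $n\E Z+Te^{-n}\le n\E Z+1$. In both cases, the expected total number of errors is at most
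\begin{equation}\label{eq:errors}
C+\frac{\E Z}{16\eta}.
\end{equation}

\emph{Step 4: summing up.} Unless round $t$ is a probe or an error, the learner's loss is $\ell_{t,i_t}$. By \eqref{eq:marg}, her expected loss is at most $\gamma T+\E\sum_t\sum_ip_t(i)\ell_{t,i}$ plus \eqref{eq:errors}. Given the past,
\[
\E\,\hat\ell_{t,i}=\ell_{t,i}-\one\{y_t=-1\},\qquad
\E\ip{p_t}{\hat\ell_t^2}=\frac{\nu_t}{o_t}\le8+\frac\tau\gamma .
\]
Also $|\eta\hat\ell_{t,i}|\le\eta/\gamma\le1$. Apply Lemma~\ref{lem:tax} with $i=I$ and take expectations. The terms in $\E Z$ cancel. Averaging over the experts with \eqref{eq:good}, we get
\[
\cR_V(T)\le\gamma T+\frac{10\Lambda+1}\eta+2\eta T\Big(8+\frac\tau\gamma\Big)+C+4 .
\]
In case (a) this is $O(\sqrt{T\Lambda}+\Lambda+\log T)=O(\sqrt{T\Lambda})$. In case (b) we have $\tau/\gamma=\gamma/\eta=\sqrt G$, so the bound is
\[
O\big(\Lambda/\eta+\eta T\sqrt G+C\big)=O\big(\sqrt{T\Lambda}\,G^{1/4}+\Lambda G\big),
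\]
where $G=O(\log T\log(TV))$. \qed

\subsection{Proof of Theorem~\ref{thm:personal}}\label{app:personal}

Now the experts are $J$ independent uniform \emph{actions} from $\cA$, played as they are, with the same prior $p_1$. Each has total loss at most $L_V$ with probability at least $1/V$, so \eqref{eq:good} still holds. Let $S_t$ be the set of experts that reject agent $t$. By \eqref{eq:rej}, $S_t=\{i:z_{t,i}<-s_t\}$.

Sort the experts by increasing $z_{t,i}$. In this order, assign them consecutive subintervals of $[0,1)$ of lengths $p_t(i)$, with midpoints $\mu_{t,i}$. The experts in $S_t$ occupy $[0,\nu_t)$, where $\nu_t=p_t(S_t)$.

Put $\eps=\frac12(\Lambda/T)^{1/3}$. With probability $\eps/(1+\eps)$ the learner probes and draws $u_t$ uniformly from $[-\eps,0)$. Otherwise she plays $i_t\sim p_t$ and draws $u_t$ uniformly from the interval of $i_t$. Thus $u_t$ is uniform on $[-\eps,1)$, and the agent is rejected iff $u_t<\nu_t$. She sets
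\[
\hat\ell_{t,i}=y_t\,\frac{1+\eps}\eps\,\one\{u_t<\nu_t\}\,\one\{0\le y_t(u_t-\mu_{t,i})\le\eps\},\qquad
p_{t+1}(i)\propto p_t(i)e^{-\eps^2\hat\ell_{t,i}}.
\]
After an acceptance the estimate is zero. After a rejection she knows $x_t$, and hence the intervals. So she can always compute $\hat\ell_t$.

The conditional mean of $\hat\ell_{t,i}$ is $y_t$ times the fraction of a window that lies below $\nu_t$. The window is $[\mu_{t,i},\mu_{t,i}+\eps]$ if $y_t=+1$, and $[\mu_{t,i}-\eps,\mu_{t,i}]$ if $y_t=-1$. In both cases
\[
0\le y_t\one\{i\in S_t\}-\E\,\hat\ell_{t,i}\le1 .
\]
The difference is nonzero only if $0<y_t(\nu_t-\mu_{t,i})<\eps$. The intervals of these experts lie on one side of $\nu_t$ and within $2\eps$ of it, so their total mass is at most $2\eps$. Finally, $\E\,\hat\ell_{t,i}^2\le2/\eps$ and $|\eps^2\hat\ell_{t,i}|\le1$. Apply \eqref{eq:hedge} with $i=I$, and add the bias and the probes:
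\[
\cR_V(T)\le\frac{5\Lambda}{\eps^2}+2\eps T+2\eps T+\eps T+1=O(T^{2/3}\Lambda^{1/3}).\tag*{\qed}
\]

\section{Appendix for Section~\ref{sec:lb}}\label{app:lb}

In parts (b) and (c) we draw the instance at random, so we may assume that the learner is deterministic. We use Pinsker's inequality, the chain rule for KL divergence, and the bound $\mathrm{KL}(\mathrm{Bern}(\frac12)\,\|\,\mathrm{Bern}(\frac12+e))\le6e^2$ for $|e|\le1/4$.

\subsection{Proof of Theorem~\ref{thm:lb}(a)}

A class of Littlestone dimension $P\le T$ forces expected regret $\Omega(\sqrt{PT})$ on some fixed sequence, even with full information \cite{BPS}. Take $\cK=\{0\}$ and $P=\min\{T,\lfloor\log_2(V/8)\rfloor\}$. The $2^P$ thresholds between consecutive points of $\{0,2^{-P},\dots,1\}$ form a class of Littlestone dimension $P$. On these points, each threshold is realized by a $2^{-P}/8\ge1/V$ fraction of $\cA$. So $L_V$ is at most the loss of the best threshold. \qed

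\subsection{Proof of Theorem~\ref{thm:lb}(b)}

Let $x_t=1/2$ and $\cK_t=[-s_t/2,s_t/2]$, with the distance moved as the cost. An action accepts the agent iff $s_t\ge\vartheta$, where $\vartheta=-(w+2b)/|w|$ (and $\vartheta=\pm\infty$ if $w=0$). The report is determined by the action and this bit. For an interval $Q\subseteq[0,1]$, the actions with $\vartheta\in Q$ fill a $|Q|/8$ fraction of $\cA$.

Use $P=\lfloor\Lambda/(2\ln T)\rfloor$ phases of $n=\lfloor T/P\rfloor$ rounds, and put $m=4\lceil n^{1/3}\rceil\ge8$. Leftover rounds have $s_t=0$ and fair labels. Each phase has a current interval, initially $(0,1]$. Split it into equal cells by points $a_0<\dots<a_m$, and draw $k$ uniformly with $m/4<k\le3m/4$. In each round, $s_t$ is uniform on $\{a_0,\dots,a_m\}$. The label is $+1$ with probability $1/4$ if $s_t=a_{k-1}$, probability $3/4$ if $s_t=a_k$, and probability $1/2$ otherwise. The next phase uses the interval $Q_k=(a_{k-1},a_k]$.

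The actions with $\vartheta$ in the final interval have identical losses. They fill a fraction $m^{-P}/8\ge T^{-2P}\ge1/V$ of $\cA$, so their loss is at least $L_V$.

Fix a phase and condition on the earlier ones. A threshold in $Q_k$ has expected loss $\frac12-\frac1{2(m+1)}$. Any other threshold has expected loss $\frac12$, and its feedback has the same law as under the null instance in which all labels are fair. For a threshold in $Q_k$, the label has bias at most $1/m$ given the acceptance bit. Such a round therefore contributes at most $6/m^2$ to the KL divergence from the null.

Averaged over the $m/2$ values of $k$, the divergence of the whole phase is at most $12n/m^3\le3/16$. By Pinsker's and Jensen's inequalities, the expected fraction of rounds played in $Q_k$ is at most $2/m+\sqrt{3/32}<0.6$. Each phase thus contributes regret $\Omega(n/m)=\Omega(n^{2/3})$. The total is $\Omega(T^{2/3}P^{1/3})$. \qed

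\subsection{Proof of Theorem~\ref{thm:lb}(c)}

Put
\begin{gather*}
P=\Big\lfloor\frac\Lambda{30\ln T}\Big\rfloor,\quad n=\Big\lfloor\frac TP\Big\rfloor,\quad N=\lfloor n^{1/2}P^{-3/4}\rfloor,\quad \eps=\frac1{4\sqrt P},\\
\beta=T^{-2},\quad r_\phi=T^{-3\phi},\quad \sigma=r_{P+1},\quad M=(13T)^{P+1},\quad \rho=\frac{\sigma^2}{4M}.
\end{gather*}
Then $N\le\sqrt T$. Since $\Lambda\le T^{2/5}$, we also have $N=\Omega(\ln^{5/4}T)$, so $N$ exceeds any given constant for large $T$. We put the origin at the center of $[0,1]^3$ and write points as $(u,z)\in\mathbb R^2\times\mathbb R$.

\paragraph{The common set.} Let $\mathcal G=\sigma\mathbb Z^2\cap[-\frac1{10},\frac1{10}]^2$. For $v\in\mathcal G$ draw independent uniform $\xi_v\in\{1,\dots,M\}$, and set
\[
H_v=\tfrac14-\tfrac12\|v\|^2+\rho\,\xi_v,\qquad \cK=\bigcup_{v\in\mathcal G}\{v\}\times[0,H_v].
\]
This set lies in the ball of radius $1/2$. Acceptance is worth $2$, nonzero moves in $\cK$ cost $1$, and moves outside $\cK$ cost $3$.

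An action with $w_3>0$ accepts the points with $z+\ip au\ge\theta$, for some $a\in\mathbb R^2$ and $\theta\in\mathbb R$. Let $v(a)$ maximize $H_v+\ip av$, with ties broken in a fixed order. Put $\omega=\theta-H_{v(a)}-\ip a{v(a)}$. An agent at $(u,z)$ is accepted iff $z+\ip au\ge\omega$. If he has to move, he uses the segment over $v(a)$ and reports its lowest accepted point. If $w_3\le0$, an agent who moves uses the first move $(v,0)$ that succeeds, so his report does not depend on $\xi$.

The point $v(a)$ maximizes $-\frac12\|v-a\|^2+\rho\xi_v$, and $\rho M<\sigma^2/2$. So in each coordinate, $v(a)$ is less than $\sigma$ away from the projection of $a$ onto the convex hull of $\mathcal G$; otherwise one grid step would improve it. In particular, $a$ leaves at most four candidates for $v(a)$.

\paragraph{The agents.} There are $P$ phases of $n$ rounds. Phase $\phi$ has a center $c=c_\phi\in\mathbb R^2$, a scale $r=r_\phi$, and an independent uniform index $k_\phi\in[N]$. With $e_k=(\cos\frac{2\pi k}N,\sin\frac{2\pi k}N)$, the centers are
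\[
c_1=0,\qquad c_{\phi+1}=c_\phi+r_\phi(1-3\beta)e_{k_\phi}.
\]
Let $[e,q]$ denote the point $\frac14(-e,\ip ce+rq)$. Each round picks one of the following three groups uniformly, and then a uniform member of it.
\begin{itemize}
\item Two \emph{anchors}: $(0,0)$ with label $-1$, and $(0,\rho)$ with label $+1$.
\item $N$ \emph{guards} $[e_{k+1/2},\cos(\pi/N)]$, with label $+1$. Those with indices $k\pm\frac12$ are \emph{adjacent} to $k$.
\item $2N$ \emph{twins}: for each $k$, a lower twin $[e_k,1-4\beta]$ and an upper twin $[e_k,4]$. For $k=k_\phi$, their labels are $+1$ with probabilities $\frac12-\eps$ and $\frac12+\eps$ respectively. All other twins have fair labels.
\end{itemize}
Leftover rounds use the first anchor; they contribute nonnegative regret and we ignore them. The features and labels are independent of $\xi$.

An action is correct on both anchors iff $w_3>0$ and $0<\omega\le\rho$. For such an action put $\tilde a=(a-c)/r$. At the point $[e,q]$ we have $z+\ip au=\frac r4(q-\ip{\tilde a}e)$. Since $4\rho/r\le\beta$,
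\begin{equation}\label{eq:types}
\text{agent }[e,q]\text{ is rejected if }\ip{\tilde a}e\ge q,\text{ and accepted if }\ip{\tilde a}e\le q-\beta .
\end{equation}

\paragraph{The comparators.} These are the actions with $w_3\in[\frac14,\frac12]$, $\|a-c_{P+1}\|\le\sigma$ and $0<\omega\le\rho$. They lie in $\cA$ and fill a fraction $\Omega(\sigma^2\rho)$ of it, which exceeds $T^{-30P}\ge1/V$. In every phase they satisfy $\|\tilde a-(1-3\beta)e_{k_\phi}\|\le2T^{-3}\le\beta/2$. By \eqref{eq:types} and $1-\cos(2\pi/N)\ge8/T$, they reject the lower twin of $k_\phi$ and accept all guards and all other twins. So they have identical losses, and they predict optimally at every agent location.

Let the \emph{excess} of a round be the expected loss of the played action minus that of the comparators, under the law of that round's agent. It is a sum of nonnegative terms. These include $1/6$ for a wrong anchor, $1/(3N)$ for each rejected guard, and $\eps/(3N)$ for accepting the lower twin of $k_\phi$. Let $X_\phi$ be the total excess of phase $\phi$, and $X=\sum_\phi X_\phi$. It suffices to show $\E X=\Omega(NP^2)$, because $NP^2=\Omega(\sqrt TP^{3/4})$.

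Call a round \emph{cheap} if its action is correct on both anchors and has $\|\tilde a\|\le3$, and \emph{costly} otherwise. A costly round has excess at least $1/12$. Indeed, either an anchor is wrong, or all guards within angle $\pi/3$ of $\tilde a$ are rejected, and there are at least $N/4$ of those. Let $R\le12X$ be the number of costly rounds. Let $F$ be the number of distinct values of $v(a)$ in cheap rounds.

\begin{lemma}\label{lem:code}
$P\,\E F\le12\,\E X+1$.
\end{lemma}
\begin{proof}
Condition on all the $k_\phi$, features and labels, so that the run is a function of $\xi$. Encode it as a list. For each costly round, record its time, which of the four candidates is $v(a)$ (if $w_3>0$), and whether the agent was accepted. For each cheap round whose $v(a)$ has not appeared in an earlier cheap round, record its time and the candidate. Append an end symbol. This is a prefix-free code of length $R+F+1$ over at most $8T+4T+1\le13T$ symbols.

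The list allows us to replay the run. In a costly round, the recorded data determine the report. In a listed cheap round, the condition $0<\omega\le\rho$ determines the integer $\xi_{v(a)}$, and hence the report. In an unlisted round, $v(a)$ is the maximizer among the grid points whose $\xi_v$ has already been determined, so the report is again known.

Each value of the list therefore fixes $F$ coordinates of $\xi$, and so has probability at most $M^{-F}$. The entropy of the list is thus at least $\E F\cdot\ln M$. It is also at most $\E(R+F+1)\cdot\ln(13T)$. Hence $(P+1)\E F\le\E R+\E F+1$.
\end{proof}

A round \emph{visits} $k$ if it is cheap and its action rejects the lower twin of $k$ and accepts both adjacent guards. A round \emph{exposes} $k$ if it is costly or its action rejects a guard adjacent to $k$. A round that exposes $m$ indices has excess at least $m/(12N)$. Let $F_\phi$ be the number of indices visited in phase $\phi$.

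\begin{lemma}\label{lem:distinct}
$F\ge\sum_\phi(F_\phi-1)_+$.
\end{lemma}
\begin{proof}
In a visit to $k$, write $\tilde a=(1-x)e_k+x'e_k^\perp$. By \eqref{eq:types}, $x<5\beta$ and $|x'|\sin(\pi/N)\le x\cos(\pi/N)$. Hence $\|\tilde a-e_k\|\le3\beta N$. Since $\|v(a)-a\|\le2\sigma$, the point $v(a)$ lies in the disc $D_{\phi,k}$ of radius $r/N$ around $c+re_k$. For fixed $\phi$ these discs are disjoint, as their centers are at least $4r/N$ apart.

In a cheap round of a later phase, $v(a)$ is within $3\beta r+5r_{\phi+1}+2\sigma\le r/N$ of $c+re_{k_\phi}$, so it lies in $D_{\phi,k_\phi}$. Therefore the visited pairs $(\phi,k)$ with $k\ne k_\phi$ give distinct values of $v(a)$.
\end{proof}

\begin{lemma}\label{lem:phase}
For every phase, $\E[X_\phi+P(F_\phi-1)_+]\ge NP/192$.
\end{lemma}
\begin{proof}
Condition on $\xi$ and on the earlier phases. Let $\Pr_k$ be the law of the phase when $k_\phi=k$, and $\Pr_0$ its law when all twins have fair labels. The divergence between the two laws of a single agent is at most $6\eps^2/(3N)=1/(8NP)$.

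Consider a round that neither visits nor exposes $k$. It is cheap, and its action accepts both twins of $k$. We have $\theta\ge1/4$, while $\|a\|$ and the twins' heights are $O(T^{-3})$. So both twins must climb to the hyperplane, and both report its point above $-e_k/4+v(a)$. Their label biases cancel. The feedback of this round thus has the same law under $\Pr_0$ and $\Pr_k$.

Say that $k$ is \emph{settled} at the first round of the phase that visits it or exposes it for the $NP$-th time. Let $\mathcal E_k$ be the event that $k$ is settled and that, in the rounds of the phase up to and including that one, at most $N/8$ indices are visited and at most $N^2P/8$ exposures occur in total. At most $N/8+N/8$ of these events can hold together, so $\sum_k\Pr_0[\mathcal E_k]\le N/4$.

The event $\mathcal E_k$ is determined by the feedback received before the round that settles $k$. This feedback includes no visit to $k$ and fewer than $NP$ exposures of $k$. Its divergence is therefore at most $1/8$, and Pinsker's inequality gives $\Pr_k[\mathcal E_k]\le\Pr_0[\mathcal E_k]+1/4$. Hence $\mathcal E_{k_\phi}$ fails with probability at least $1/2$. When it fails, one of the following holds.
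\begin{itemize}
\item The index $k_\phi$ is never visited. Then each round is costly, rejects a guard, or accepts the lower twin of $k_\phi$. So $X_\phi\ge n\eps/(3N)\ge NP/12$, using $n\ge N^2P^{3/2}$.
\item More than $N^2P/8$ exposures occur. Then $X_\phi\ge NP/96$.
\item $F_\phi>N/8$. Then $P(F_\phi-1)\ge NP/16$. \qedhere
\end{itemize}
\end{proof}

Summing Lemma~\ref{lem:phase} over the phases and applying Lemmas~\ref{lem:distinct} and~\ref{lem:code}, we obtain
\[
\frac{NP^2}{192}\le\E X+P\,\E F\le13\,\E X+1 .
\]
Hence $\E X=\Omega(NP^2)=\Omega\big(\sqrt T(\Lambda/\ln T)^{3/4}\big)$. \qed

\end{document}
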